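\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\NN}{\mathbb{N}}\newcommand{\FF}{\mathbb{F}}
\newcommand{\sB}{\mathsf{B}}\newcommand{\sT}{\mathsf{T}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\fu}{\mathfrak{u}}\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\tr}{tr}

\title{Exceptional isogenies and the cohomology of the Suzuki and Ree groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a Suzuki group, a Ree group, or one of the groups $Sp_4(2^n)$, $G_2(3^n)$, $F_4(2^n)$.
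We determine the least positive degree in which $\Gamma$ has nonzero cohomology in its defining characteristic.
For the Suzuki groups we also give an explicit complex of polynomials which computes the cohomology of every simple module in every positive degree.
\end{abstract}

\maketitle
\tableofcontents
\setlength{\parskip}{8pt}

\section{Introduction.}\label{intro}

Let $k$ be an algebraic closure of $\FF_p$. Let $G$ be a simply connected simple algebraic group over $k$, of type $B_2$ or $F_4$ with $p=2$, or of type $G_2$ with $p=3$. Let $\tau$ be the exceptional isogeny of $G$, whose square is the Frobenius map, and for $m\geq 1$ let $\Gamma_m$ be the group of fixed points of $\tau^m$:
$$\begin{array}{c|ccc}
 & B_2 & G_2 & F_4\\ \hline
m \text{ odd} & Sz(2^m) & {}^2G_2(3^m) & {}^2F_4(2^m)\\
m=2n & Sp_4(2^n) & G_2(3^n) & F_4(2^n)
\end{array}$$
In this paper we find, for all of these groups, the least positive degree in which $H^\bullet(\Gamma_m,k)$ is nonzero.

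Vanishing ranges for the cohomology of Chevalley groups in defining characteristic go back to Quillen \cite{Q}, Friedlander \cite{F} and Hiller \cite{H}. The question of where the vanishing stops was raised by Friedlander, and is Problem (1.1.2) of Bendel, Nakano and Pillen \cite{BNP}. These authors answered it for many untwisted groups when $p$ exceeds the Coxeter number \cite{BNP,BNP2}, and Sprehn constructed nonzero classes for untwisted groups whenever $p$ is at least the Coxeter number \cite{Sp}. For our groups $p$ is smaller than the Coxeter number, and the Suzuki and Ree groups exist in no other characteristic. Their abelianisations and Schur multipliers (see \cite{AG,Gr}) locate the first class for seven of the groups $\Gamma_m$. As far as we know, it had been located in no other case, apart from calculations with individual small groups.

Our method is to treat $\tau^m$ as $m$ separate steps. In types $G_2$ and $F_4$ we record the effect of a single twist by $\tau$ on the derived category of $G$ in a graded quiver, and bound the cohomology of $\Gamma_m$ by counting closed paths. Chains of weights of this kind appear for large $p$ in \cite[Section 4]{BNP}, where they come from good filtrations on the cohomology of the Frobenius kernel. In the derived category no such filtrations are needed. In type $B_2$ a single step is described by a Koszul complex, and the first class comes from the independence complex of a cycle. The idea of computing extensions by iterating one step was used for $SL_2$ by Parker \cite{P}, and for $GL_2$, with Koszul duality at each step, by Miemietz and Turner \cite{MT}.

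We state our two theorems next, and illustrate them in Section \ref{example}. Section \ref{paths} introduces the quiver, and Section \ref{recoll} collects the facts about $\tau$ that we need. Section \ref{reduction} passes from $\Gamma_m$ to the quiver, whose arrows we estimate in Section \ref{arrows}. Sections \ref{explicit} and \ref{low} concern type $B_2$, and depend only on Section \ref{recoll}. The proof of Theorem \ref{main} is completed in Section \ref{computation}.

We put
$$e=\begin{cases} \lfloor (2m+1)/3\rfloor & \text{in type } B_2;\\ m & \text{in types } G_2 \text{ and } F_4.\end{cases}$$

\begin{thm}\label{main}
We have $H^i(\Gamma_m,k)=0$ for $0<i<e$, and $H^e(\Gamma_m,k)\neq 0$.

In type $B_2$ the space $H^e(\Gamma_m,k)$ has dimension $2$ if $3$ divides $m$, and dimension $1$ otherwise. In type $G_2$ it has dimension $1$.
\end{thm}

For the Suzuki groups we can describe all degrees at once, and allow any simple module as coefficients. Earlier results with such coefficients include Bell's computation of $H^1$ and $H^2$ for the natural module \cite{Be}, and Sin's computation of $\Ext^1$ between simple modules \cite{Si}.

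Let $m$ be odd, and put $q=2^m$ and $\theta=2^{(m+1)/2}$. Modulo $q-1$ we have $\theta^2\equiv 2$ and $\theta^m\equiv 1$. For $j\in\ZZ/m$ let $L_j$ be the twist of the natural $4$-dimensional module of $Sz(q)$ by the field automorphism $t\mapsto t^{\theta^j}$. The simple $kSz(q)$-modules are the tensor products $L_I=\bigotimes_{j\in I}L_j$, for $I\subseteq \ZZ/m$ \cite{St}.

Let $R_I=k[x_j,y_j\mid j\notin I]$, with all variables in degree $1$. We give $x_j$ the weight $\theta^j$ and $y_j$ the weight $\theta^j+\theta^{j+1}$, in $\ZZ/(q-1)$. Let $C_I$ be the span of the monomials in $R_I$ of weight $\sum_{j\in I}(\theta^{j-1}+\theta^j)$. Using multi-index notation, we define
\begin{equation}\label{diff}
d(x^ay^b)=\sum_{j\notin I}\ \sum_{n}\binom{b}{n}\,x_j\,x^{a+n}y^{b-n},
\end{equation}
where the inner sum runs over the nonzero vectors $n$ with $0\leq n\leq b$ and
$$\sum_l n_l\theta^{l+1}\equiv\theta^j \pmod{q-1}.$$

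\begin{thm}\label{suzuki}
The map $d$ is a differential on $C_I$, and $H^i(Sz(q),L_I)\cong H^i(C_I,d)$ for all $i>0$ and all $I\subseteq\ZZ/m$.
\end{thm}

Three remarks are in order.

{\bf The first class.} In types $G_2$ and $F_4$ the Lie algebra of $G$ is an extension of $L^\tau$ by $L$, where $L$ is a simple module of dimension $7$ or $26$. Splicing together $m$ twists of this extension and restricting to $\Gamma_m$, we obtain an element of $\Ext^m_{\Gamma_m}(L,L)$. We show that its trace is a nonzero element of $H^m(\Gamma_m,k)$.

{\bf Exceptional multipliers.} By universal coefficients, $H_e(\Gamma_m,\ZZ)$ is the first integral homology group of $\Gamma_m$ with $p$-torsion. We have $e=1$ for the four groups $Sz(2)$, $Sp_4(2)$, ${}^2G_2(3)$, ${}^2F_4(2)$, which are not perfect. We have $e=2$ for $Sz(8)$, $G_2(3)$, $F_4(2)$, whose Schur multipliers are $(\ZZ/2)^2$, $\ZZ/3$, $\ZZ/2$. These seven exceptions are thus the first terms of three infinite sequences. The next terms, with $e=3$, are $Sp_4(4)$, $Sz(32)$, ${}^2G_2(27)$ and ${}^2F_4(8)$.

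{\bf What is not determined.} In type $F_4$ we do not compute the dimension of $H^m(\Gamma_m,k)$. Theorem \ref{suzuki} is additive: it gives neither the cup product nor a closed formula for the Poincar\'e series.

\section{Example.}\label{example}

We write out the beginning of the complex $C_\emptyset$ for $Sz(8)$. Here $\theta=4$, and the weights modulo $7$ are
$$\begin{array}{cccccc} x_0&x_1&x_2&y_0&y_1&y_2\\ \hline 1&4&2&5&6&3.\end{array}$$
There is nothing in degree $1$. In degree $2$ there are three monomials $x_{j+2}y_j$, and $d$ sends each of them to $x_0x_1x_2$. Hence $H^2(Sz(8),k)$ has dimension $2$, in agreement with the Schur multiplier.

In degree $3$ there are eight monomials, on which the differential is
$$\begin{array}{rclcrcl}
x_0x_1x_2&\mapsto&0, &\quad& y_0y_1y_2&\mapsto&\sum_j x_jx_{j+1}y_{j+1}y_{j+2},\\
x_j^2y_j&\mapsto&x_j^3x_{j+1}, && x_{j+1}y_j^2&\mapsto&x_j^3x_{j+1}.
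\end{array}$$
The last formula shows that $d$ is not a derivation. We see that $H^3(Sz(8),k)$ has a basis given by the three cocycles $x_j^2y_j+x_{j+1}y_j^2$.

For $Sz(32)$ the complex $C_\emptyset$ is zero in degrees $1$ and $2$, and the class in degree $3$ given by Theorem \ref{main} is represented by $\sum_{j\in\ZZ/5}y_jy_{j+2}x_{j+4}$.

\section{Twisting and paths.}\label{paths}

\subsection{Conventions.}
We follow \cite{J}. Let $T\subset B=TU$ be a maximal torus and a Borel subgroup of $G$, both stable under $\tau$, with $U$ corresponding to the negative roots. Let $X$ be the weight lattice and $X^+$ the set of dominant weights. For $\lambda\in X^+$ we have the simple module $L(\lambda)$, the induced module $\nabla(\lambda)=\ind_B^G\lambda$, and the Weyl module $\Delta(\lambda)$. Since $-1$ lies in the Weyl group, $\nabla(\lambda)^*\cong\Delta(\lambda)$. By \cite[II.4.13]{J},
\begin{equation}\label{orth}
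\Ext^i_G(\Delta(\mu),\nabla(\lambda))=\begin{cases}k&\text{if } i=0 \text{ and } \lambda=\mu;\\ 0&\text{otherwise.}\end{cases}
\end{equation}

Let $\cD$ be the bounded derived category of finite dimensional rational $G$-modules. If $\pi\subset X^+$ is a finite ideal for the dominance order, let $\cC(\pi)$ be the category of such modules whose composition factors have highest weights in $\pi$. Its bounded derived category embeds fully faithfully in $\cD$ \cite[II.A]{J}.

\subsection{The quiver $\cQ$.}
Here we study the exact functor $M\mapsto M^\tau$ which composes a representation with $\tau$. We begin with a standard property of highest weight categories.

\begin{lem}\label{tower}
Every object $M$ of $\cD$ is a finite iterated extension of objects $\Delta(\lambda)[i]$, in which $\Delta(\lambda)[i]$ occurs $\dim\Hom_{\cD}(M,\nabla(\lambda)[i])$ times.
\end{lem}
\proof
Suppose the cohomology of $M$ lies in $\cC(\pi)$. We use induction on $|\pi|$, the case $\pi=\emptyset$ being trivial. Let $\lambda$ be maximal in $\pi$. In $\cC(\pi)$ the module $\Delta(\lambda)$ is projective and $\nabla(\lambda)$ is injective, and we have
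$$\Hom_\cD(\Delta(\lambda)[i],M)\cong H^{-i}(M)_\lambda\cong\Hom_\cD(M,\nabla(\lambda)[i])^*.$$
Let $n_i$ be the dimension of this space. The evaluation map $\bigoplus_i\Delta(\lambda)[i]^{\oplus n_i}\to M$ is an isomorphism on the $\lambda$-weight spaces of cohomology. Its cone $M'$ therefore has cohomology in $\cC(\pi\setminus\{\lambda\})$, and admits no nonzero maps to shifts of $\nabla(\lambda)$. For $\nu\neq\lambda$ we have $\Hom_\cD(M',\nabla(\nu)[i])\cong\Hom_\cD(M,\nabla(\nu)[i])$ by \eqref{orth}. Now apply the induction hypothesis to $M'$.
\endproof

\begin{defn}
The graded quiver $\cQ$ has vertex set $X^+$, and has $$\dim\Ext^i_G(\Delta(\mu)^\tau,\nabla(\lambda))$$ arrows $\lambda\to\mu$ of degree $i$. The {\bf degree} of a path is the sum of the degrees of its arrows.
\end{defn}

By \eqref{orth} there is no arrow from a nonzero weight to $0$. A path which starts at a nonzero weight therefore avoids $0$.

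\begin{lem}\label{count}
For $m\geq 0$, the dimension of $\Ext^i_G(\Delta(\mu)^{\tau^m},\nabla(\lambda))$ is at most the number of paths in $\cQ$ from $\lambda$ to $\mu$ of length $m$ and degree $i$.
\end{lem}
\proof
For $m=0$ this is \eqref{orth}. Let $m>0$. By Lemma \ref{tower}, the module $\Delta(\mu)^\tau$ is an iterated extension of objects $\Delta(\nu)[j]$, one for each arrow $\nu\to\mu$ of degree $j$. Twisting by $\tau^{m-1}$ and applying $\Hom_\cD(-,\nabla(\lambda)[i])$, we bound the dimension in question by the sum over these arrows of $\dim\Ext_G^{i-j}(\Delta(\nu)^{\tau^{m-1}},\nabla(\lambda))$. The lemma follows by induction.
\endproof

\section{Recollections of exceptional isogenies.}\label{recoll}

The facts in this section are classical; see \cite{St}, \cite{Su} and \cite[Section 2.2]{BNPPSS}.

\subsection{Types $G_2$ and $F_4$.}\label{GF}
We scale the invariant inner product on $X$ so that short roots have length $1$, and write $N(\lambda)=\|\lambda\|^2$. The lattice $X$ is the root lattice, and $N$ takes integer values on it. The map induced by $\tau$ on $X$ preserves $X^+$, and satisfies $\tau^2=p$ and $N(\tau\lambda)=pN(\lambda)$. In particular $N$ is divisible by $p$ on $\tau X$.

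We write $T_\tau$, $U_\tau$, $B_\tau$ for the scheme-theoretic kernels of $\tau$ on $T$, $U$, $B$. The group scheme $U_\tau$ has height one, and its Lie algebra $\fu$ is spanned by the root vectors for the negative short roots.

Let $\omega$ be the highest short root. It is the least nonzero dominant weight, and every other nonzero dominant weight $\lambda$ has $N(\lambda)\geq p$. The module $L=L(\omega)$ is equal to $\Delta(\omega)$ and to $\nabla(\omega)$. The Lie algebra of $G$ is $\Delta(\tau\omega)$, and there is an exact sequence
\begin{equation}\label{lie}
0\to L\to\Delta(\tau\omega)\to L^\tau\to 0.
\end{equation}
In type $F_4$ we use the usual coordinates, so that $X=\ZZ^4\cup(\frac12+\ZZ)^4$ and $\omega=(1,0,0,0)$.

\subsection{Type $B_2$.}\label{Btwo}
A Sylow $2$-subgroup $P$ of $\Gamma_m$ has order $4^m$. It can be identified with the set of tuples $(t_j,s_j)_{j\in\ZZ/m}$ of elements of $k$ satisfying $t_{j+2}=t_j^2$ and $s_{j+2}=s_j^2$, with product given by
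\begin{equation}\label{law}
t_j(gh)=t_j(g)+t_j(h),\qquad s_j(gh)=s_j(g)+s_j(h)+t_j(g)t_{j+1}(h).
\end{equation}
Put $f_j=t_js_j+s_{j+1}+t_{j+1}t_{j+2}$. Then
\begin{equation}\label{matrix}
\begin{pmatrix}1&t_j&s_j&f_j\\0&1&t_{j+1}&s_j+t_jt_{j+1}\\0&0&1&t_j\\0&0&0&1\end{pmatrix}
\end{equation}
is a representation of $P$ for each $j$, and for $j=0$ it is the natural one. The subgroup $Z$ on which all $t_j$ vanish is central.

The Borel subgroup of $\Gamma_m$ is $\sB=P\rtimes\sT$, where $\sT$ is a group of diagonal matrices, of odd order. We let $\sB$ act on the space $k[P]$ of functions on $P$ by $(hf)(g)=f(gh)$ for $h\in P$, and $(\kappa f)(g)=f(\kappa^{-1}g\kappa)$ for $\kappa\in\sT$. Then $\sT$ acts on $t_j$ by a character $\chi_j$, on $s_j$ by $\chi_j\chi_{j+1}$, and on $f_j$ by $\chi_j^2\chi_{j+1}$. The character group of $\sT$ is the abelian group with generators $\chi_j$ and relations $\chi_j^2=\chi_{j+2}$.

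Suppose $m$ is odd. Then $t_0$ and $s_0$ range over $\FF_q$, and $t_j=t_0^{\theta^j}$, $s_j=s_0^{\theta^j}$, $\chi_j=\chi_0^{\theta^j}$. The matrix \eqref{matrix} gives the action of $P$ on $L_j$. Distinct conjugates of $P$ intersect trivially, so restriction from $\Gamma_m$ to $\sB$ is an isomorphism on cohomology in positive degrees, with coefficients in any $k\Gamma_m$-module.

Suppose $m$ is even. Then $t_0,t_1,s_0,s_1$ range independently over $\FF_{2^{m/2}}$. For $r=0,1$ let $U_r$ be the subgroup on which the three of these other than $t_r$ vanish. The $U_r$ are the simple root subgroups, and $Z$ is the product of the other two positive root subgroups. In particular each $U_r$ is conjugate in $\Gamma_m$ to a subgroup of $Z$. The elementary abelian groups $A_r=U_r\times Z$ are the unipotent radicals of the two maximal parabolic subgroups containing $\sB$.

\section{Reduction.}\label{reduction}

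We pass from $\Gamma_m$ to $G$ by the method of Bendel, Nakano and Pillen. Put $\sigma=\tau^m$, and let $\cG$ be the coordinate ring $k[G]$ with the action $(gf)(x)=f(g^{-1}x\sigma(g))$. For a finite ideal $\pi\subset X^+$, let $\cG_\pi$ be the submodule spanned by the matrix coefficients of the modules in $\cC(\pi)$. The Lang map identifies $\cG$ with $\ind_{\Gamma_m}^Gk$. Together with the Donkin--Koppinen filtration of $k[G]$, this gives the following result; see \cite[Sections 2.3--2.5]{BNP} for untwisted groups and \cite[Section 3]{BNPPSS} in general.

\begin{thm}\label{filtration}
\begin{enumerate}[(i)]
\item Restriction to $\Gamma_m$, followed by evaluation at $1\in G$, is an isomorphism $H^\bullet(G,\cG)\to H^\bullet(\Gamma_m,k)$.
\item The modules $\cG_\pi$ and $\cG/\cG_\pi$ have exhaustive ascending filtrations with sections $\nabla(\lambda)\otimes\nabla(\lambda)^\sigma$. There is one section for each $\lambda\in\pi$ in the first case, and one for each $\lambda\in X^+\setminus\pi$ in the second.
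\end{enumerate}
\end{thm}

The cohomology of a section is
\begin{equation}\label{section}
H^i(G,\nabla(\lambda)\otimes\nabla(\lambda)^\sigma)\cong\Ext^i_G(\Delta(\lambda)^\sigma,\nabla(\lambda)).
\end{equation}

\begin{cor}\label{closed}
For $i>0$, the dimension of $H^i(\Gamma_m,k)$ is at most the number of paths $\lambda_0\to\lambda_1\to\dots\to\lambda_m$ in $\cQ$ of degree $i$ with $\lambda_0=\lambda_m\neq 0$.
\end{cor}
\proof
Rational cohomology commutes with direct limits. By Theorem \ref{filtration}, the dimension is therefore at most the sum over $\lambda$ of the dimensions of the spaces \eqref{section}. The term $\lambda=0$ vanishes by \eqref{orth}, and Lemma \ref{count} bounds the others.
\endproof

\section{The degree of an arrow.}\label{arrows}

In this section $G$ has type $G_2$ or $F_4$. We show that the arrows of a closed path avoiding $0$ have average degree at least one.

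\subsection{Weights.}
We first compare the arrows of $\cQ$ with the weights in the cohomology of $U_\tau$.

\begin{lem}\label{weights}
Let $\beta$ be a weight of $H^j(U_\tau,k)$.
\begin{enumerate}[(i)]
\item In type $G_2$ we have $\beta=3(\gamma_1+\dots+\gamma_a)+\delta_1+\dots+\delta_b$ with $2a+b=j$, where the $\gamma_l$ are short roots and the $\delta_l$ are distinct short roots. In particular $\|\beta\|\leq\lfloor 3j/2\rfloor$.
\item In type $F_4$ we have $\|\beta\|\leq j$. If $j$ is odd, then $\beta\neq j\omega$.
\end{enumerate}
\end{lem}
\proof
Filtering $k[U_\tau]$ by the powers of its augmentation ideal, we obtain a multiplicative $T$-equivariant spectral sequence converging to $H^\bullet(U_\tau,k)$ \cite[I.9]{J}. For $p=3$ its first page is $S(\fu^*)^{(1)}\otimes\Lambda(\fu^*)$, with polynomial generators in degree $2$ and exterior generators in degree $1$. For $p=2$ its first page is $S(\fu^*)$, with generators in degree $1$. This proves everything except the last assertion.

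In type $F_4$, let $z\in\fu^*$ be the coordinate of weight $\omega$. The $j\omega$-weight space of $S^j(\fu^*)$ is spanned by $z^j$. The first differential sends $z$ to the quadratic form $u\mapsto z(u^{[2]})$, whose polarisation is $z([u,u'])$. Now $\omega$ is the sum of the short roots $\frac12(1,1,1,1)$ and $\frac12(1,-1,-1,-1)$. Their difference is not a root, so the corresponding structure constant is $\pm1$, and $d_1z\neq 0$. For $j$ odd it follows that $d_1(z^j)=z^{j-1}d_1z\neq0$.
\endproof

\begin{lem}\label{norm}
Suppose $\cQ$ has an arrow $\lambda\to\mu$ of degree $i$. Then for some $j\leq i$ there is a weight $\beta$ of $H^j(U_\tau,k)$ such that
$$\lambda+\beta\in\tau X\qquad\text{and}\qquad pN(\mu)\leq N(\lambda+\beta).$$
\end{lem}
\proof
By Kempf's vanishing theorem, $\Ext^i_B(\Delta(\mu)^\tau,\lambda)\cong\Ext^i_G(\Delta(\mu)^\tau,\nabla(\lambda))\neq 0$. The Hochschild--Serre spectral sequence gives $j\leq i$ with
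$$\Ext^{i-j}_{B/B_\tau}\big(\Delta(\mu)^\tau,(H^j(U_\tau,k)\otimes\lambda)^{T_\tau}\big)\neq0.$$
We identify $B/B_\tau$ with $B$ by means of $\tau$, and filter the second argument by one-dimensional modules. This yields a weight $\beta$ of $H^j(U_\tau,k)$ and $\nu\in X$ such that $\lambda+\beta=\tau\nu$ and $\Ext^\bullet_B(\Delta(\mu),\nu)\neq0$.

It remains to show that $\|\mu\|\leq\|\nu\|$. By the spectral sequence
$$\Ext^a_G(\Delta(\mu),R^b\ind_B^G\nu)\Rightarrow\Ext_B^{a+b}(\Delta(\mu),\nu),$$
some $R^b\ind_B^G\nu$ has a composition factor $L(\kappa)$ with $\Ext^\bullet_G(\Delta(\mu),L(\kappa))\neq0$. This forces $\mu\leq\kappa$ \cite[II.6.20]{J}. Let $\rho$ be half the sum of the positive roots, and choose $w$ in the Weyl group with $w(\nu+\rho)$ dominant. The strong linkage principle \cite[II.6.13]{J} gives $\kappa\leq w(\nu+\rho)-\rho$. Since $w\rho\leq\rho$, we have $\mu\leq w\nu$. As $\mu$ is dominant, $(\mu,\mu)\leq(\mu,w\nu)\leq\|\mu\|\,\|\nu\|$.
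\endproof

\subsection{A potential.}
Here we turn Lemma \ref{norm} into an inequality which can be summed along a path. For a nonzero dominant weight $\lambda$ we put
$$\phi(\lambda)=\begin{cases}\log_3N(\lambda)&\text{in type }G_2;\\ \lfloor\log_2N(\lambda)\rfloor&\text{in type }F_4.\end{cases}$$
In both types $\phi(\omega)=0$ and $\phi(\tau\omega)=1$.

\begin{lem}\label{potential}
Suppose $\lambda\neq0$ and $\cQ$ has an arrow $\lambda\to\mu$ of degree $i$. Then
$$i\geq1+\phi(\mu)-\phi(\lambda).$$
In type $G_2$, equality implies that either $i=0$, or $i=1$ and $\lambda=\omega$.
\end{lem}
\proof
Take $j\leq i$ and $\beta$ as in Lemma \ref{norm}.

\emph{Type $G_2$.} We claim that $N(\lambda+\beta)\leq3^jN(\lambda)$, with equality only if $j=0$, or $j=1$ and $\lambda=\omega$. Both assertions follow from this, by the chain
$$3N(\mu)\leq N(\lambda+\beta)\leq 3^jN(\lambda)\leq 3^iN(\lambda).$$
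The claim is trivial for $j=0$. By Lemma \ref{weights}(i) and the triangle inequality, it holds with strict inequality whenever
$$\lfloor3j/2\rfloor<(3^{j/2}-1)\|\lambda\|.$$
This covers $j\geq3$, since $\|\lambda\|\geq1$. It also covers $j=1,2$ when $\lambda\neq\omega$, since then $\|\lambda\|\geq\sqrt3$. Let $\lambda=\omega$. If $j=1$, then $N(\omega+\beta)$ is at most $4$ and divisible by $3$, so is at most $3$. If $j=2$, then $\beta$ is not three times a root, because $3X\subset\tau X$ and $\omega\notin\tau X$. So $\beta$ is a sum of two distinct short roots, whence $\|\beta\|<2$ and $N(\omega+\beta)<9$.

\emph{Type $F_4$.} Put $l=\phi(\lambda)$. We have to show that $2N(\mu)<2^{l+i+1}$.

Suppose $\lambda\neq\omega$, so that $l\geq1$. By Lemma \ref{weights}(ii) it suffices to prove that
$$\|\lambda\|+j<2^{(l+j+1)/2}\qquad\text{for all }j\geq0.$$
For $j=0$ this holds by the definition of $l$. For $l=j=1$ it holds because $N(\lambda)\leq3$ and $\sqrt3+1<\sqrt8$. When $l+j\geq2$, passing from $j$ to $j+1$ increases the right hand side by at least $(\sqrt2-1)\sqrt8>1$. The inequality follows by induction.

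Now suppose $\lambda=\omega$, and assume for a contradiction that $2N(\mu)\geq2^{i+1}$. Then
$$2^{j+1}\leq2^{i+1}\leq N(\omega+\beta)\leq(j+1)^2,$$
so $j\in\{1,2,3\}$. If $j$ is $1$ or $3$, the two ends agree. We then have equality in the triangle inequality, so $\beta=j\omega$, contrary to Lemma \ref{weights}(ii). If $j=2$, then $N(\omega+\beta)$ is even, and so equals $8$. A vector in $X$ with $N=8$ has two coordinates $\pm2$ and two coordinates $0$. Hence $N(\beta)=8-2(\omega+\beta,\omega)+1\geq5$, contrary to $\|\beta\|\leq2$.
\endproof

Summing along paths and applying Lemma \ref{count}, we obtain:

\begin{cor}\label{vanish}
Let $\lambda,\mu$ be nonzero dominant weights and let $m\geq0$. Every path of length $m$ from $\lambda$ to $\mu$ has degree at least $m+\phi(\mu)-\phi(\lambda)$, and
$$\Ext^i_G(\Delta(\mu)^{\tau^m},\nabla(\lambda))=0\qquad\text{for }i<m+\phi(\mu)-\phi(\lambda).$$
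\end{cor}

\subsection{The loop at $\omega$.}
We now check that this bound is attained. Let $\eta_m\in\Ext^m_G(L^{\tau^m},L)$ be the Yoneda product of the twists of \eqref{lie} by $1,\tau,\dots,\tau^{m-1}$, and let $\eta_0$ be the identity map of $L$.

\begin{lem}\label{loop}
We have $\eta_m\neq0$ for all $m\geq 0$. The quiver $\cQ$ has exactly one arrow $\omega\to\omega$ of degree $1$.
\end{lem}
\proof
For $m\geq1$, the twist of \eqref{lie} by $\tau^{m-1}$ gives an exact sequence
$$\Ext_G^{m-1}(\Delta(\tau\omega)^{\tau^{m-1}},L)\to\Ext_G^{m-1}(L^{\tau^{m-1}},L)\to\Ext_G^m(L^{\tau^m},L),$$
whose second map sends $\eta_{m-1}$ to $\pm\eta_m$. The first term is zero by Corollary \ref{vanish}, because $L=\nabla(\omega)$ and $\phi(\tau\omega)-\phi(\omega)=1$. So the second map is injective, and $\eta_m\neq0$ by induction. For $m=1$ the map is also surjective, by \eqref{orth}. Hence $\Ext^1_G(L^\tau,L)$ has dimension $1$.
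\endproof

\section{An explicit complex.}\label{explicit}

In this section and the next, $G$ has type $B_2$ and we use the notation of Section \ref{Btwo}. We construct an injective resolution for $P$ as a tensor product of $m$ smaller complexes. Resolutions of this shape were used for $SL_2(p^n)$ by Carlson \cite{C}, and for general finite groups by Benson and Carlson \cite{BC}.

\subsection{The complexes $K_j$.}
Let $V_j$ be the $4$-dimensional subspace of $k[P]$ spanned by $1,t_j,s_j,f_j$. These functions form the first row of \eqref{matrix}, so $V_j$ is a $\sB$-submodule. Writing a prime for the value of a function at $h\in P$, we have
\begin{equation}\label{action}
\begin{split}
&ht_j=t_j+t_j',\qquad hs_j=s_j+t'_{j+1}t_j+s_j',\\
&hf_j=f_j+t_j's_j+(s_j'+t_j't_{j+1}')t_j+f_j'.
\end{split}
\end{equation}

\begin{lem}\label{regular}
Multiplication is an isomorphism of $\sB$-modules $\bigotimes_{j\in\ZZ/m}V_j\to k[P]$.
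\end{lem}
\proof
The map is equivariant, and its target has dimension $4^m$, so it is enough to show that it is onto. Filter $k[P]$ by giving each $t_j$ degree $1$ and each $s_j$ degree $2$. The relations $t_j^2=t_{j+2}$ and $s_j^2=s_{j+2}$ lower the degree, so each term of the filtration is spanned by squarefree monomials of at most that degree. Since $f_j$ equals $t_js_j$ plus terms of lower degree, every squarefree monomial lies in the image, by induction on its degree.
\endproof

Let $\sT$ act on variables $x_j,y_j$ as it does on $t_j,s_j$, and let $h\in P$ act by
$$hx_j=x_j,\qquad hy_j=y_j+t_{j+1}'x_j.$$
This defines an action of $\sB$ on $k[x_j,y_j]$ by algebra automorphisms. We put $K_j=V_j\otimes k[x_j,y_j]$, graded by polynomial degree, and define a $k[x_j,y_j]$-linear endomorphism $\partial$ of $K_j$ by
$$\partial1=0,\qquad\partial t_j=x_j,\qquad\partial s_j=y_j,\qquad\partial f_j=s_jx_j+t_jy_j.$$

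\begin{lem}\label{koszul}
The complex $(K_j,\partial)$ is a resolution of the trivial $\sB$-module $k$.
\end{lem}
\proof
It is the Koszul complex of the regular sequence $x_j,y_j$, so its cohomology is spanned by the class of $1$. The map $\partial$ commutes with $\sT$. To see that it commutes with $h\in P$, it is enough to check on the basis of $V_j$. For $1$, $t_j$ and $s_j$ this is immediate from \eqref{action}, and
\begin{equation*}\begin{split}
h(\partial f_j)&=(s_j+t'_{j+1}t_j+s_j')x_j+(t_j+t_j')(y_j+t'_{j+1}x_j)\\
&=s_jx_j+t_jy_j+t_j'y_j+(s_j'+t_j't_{j+1}')x_j=\partial(hf_j).
\end{split}\end{equation*}
\endproof

\subsection{Proof of Theorem \ref{suzuki}.}
Let $m$ be odd. Sending $v\in L_j$ to the function whose value at $g$ is the first coordinate of $gv$, we obtain an isomorphism of $\sB$-modules $L_j\cong V_j\otimes\psi_j$, for some character $\psi_j$ of $\sT$. Since $L_j$ has determinant $1$, we have $\psi_j^{-4}=\chi_j^4\chi_{j+1}^2=(\chi_{j-1}\chi_j)^4$. As $\sT$ has odd order, $\psi_j=(\chi_{j-1}\chi_j)^{-1}$. Put $\psi=\prod_{j\in I}\psi_j$. By Lemmas \ref{regular} and \ref{koszul}, the complex
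$$L_I\otimes\bigotimes_{j\notin I}K_j\ \cong\ k[P]\otimes R_I\otimes\psi$$
is a resolution of $L_I$ by $\sB$-modules which are injective over $P$, hence over $\sB$.

We regard an element of $k[P]\otimes R_I$ as a function from $P$ to $R_I$. The $P$-invariant elements are the functions $F_r(g)=g^{-1}r$ for $r\in R_I$, and evaluation at $1$ identifies them $\sT$-equivariantly with $R_I$. Under this identification the differential sends $r$ to $(\partial F_r)(1)$, which we now compute. For $r=x^ay^b$ we have
$$F_r=\sum_{0\leq n\leq b}\binom bn\Big(\prod_lt_{l+1}^{n_l}\Big)\otimes x^{a+n}y^{b-n}.$$
For $S\subseteq\ZZ/m$ put $t_S=\prod_{j\in S}t_j$. Modulo $q-1$ the numbers $\theta^j$ are $1,2,\dots,2^{m-1}$ in some order. Hence, for $n\neq0$, the function $\prod_lt_{l+1}^{n_l}$ equals $t_S$, where $S$ is the unique nonempty set with
$$\sum_{j\in S}\theta^j\equiv\sum_ln_l\theta^{l+1}\pmod{q-1}.$$
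Each $t_S$ is a pure tensor in $\bigotimes_jV_j$, so for $r'\in R_I$ we have
$$\partial(t_S\otimes r')=\sum_{j\in S\setminus I}t_{S\setminus\{j\}}\otimes x_jr'.$$
The value of this at $1$ is $x_jr'$ if $S=\{j\}$ with $j\notin I$, and is zero otherwise. Therefore $(\partial F_r)(1)$ is given by \eqref{diff}. In particular $d$ has square zero and preserves weights. For $i>0$ we conclude that
$$\begin{array}{lll}
H^i(Sz(q),L_I)&\cong H^i(\sB,L_I)&\mbox{Section \ref{Btwo}}\\
&\cong H^i\big((k[P]\otimes R_I\otimes\psi)^{\sB},\partial\big)&\mbox{Lemmas \ref{regular} and \ref{koszul}}\\
&\cong H^i\big((R_I\otimes\psi)^{\sT},d\big)&\mbox{evaluation at $1$}\\
&\cong H^i(C_I,d)&\mbox{since $\chi_j=\chi_0^{\theta^j}$.}
\end{array}$$
\qed

\section{Low degrees in type $B_2$.}\label{low}

In this section $m\geq3$ may be odd or even. We put $h_0=\lfloor(m+1)/3\rfloor$, so that $e=m-h_0$. We put $\delta=2$ if $3$ divides $m$, and $\delta=1$ otherwise.

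\subsection{Independence complexes.}
Here we analyse the Hochschild--Serre spectral sequence of the central subgroup $Z$ of $P$. Both $Z$ and $P/Z$ are elementary abelian of rank $m$, so
$$E_2=k[x_j,y_j\mid j\in\ZZ/m],$$
where $x_j\in H^1(P/Z,k)$ is the class of $t_j$ and $y_j\in H^1(Z,k)$ is the class of $s_j$. By \eqref{law}, the differential $d_2$ is the derivation with $d_2x_j=0$ and $d_2y_j=x_jx_{j+1}$. It preserves the grading by $\NN^{\ZZ/m}$ in which $x_j$ has multidegree $\epsilon_j$ and $y_j$ has multidegree $\epsilon_j+\epsilon_{j+1}$. We write $|\alpha|$ for the sum of the entries of a multidegree $\alpha$, and $\one=(1,\dots,1)$.

Let $M\subset E_2$ be the subcomplex spanned by the monomials which are squarefree in the $y_j$. Then
$$E_3=H(M)\otimes k[y_j^2\mid j\in\ZZ/m].$$
We think of $y_j$ as the edge joining $j$ to $j+1$ in a cycle. The monomials of $M$ of multidegree $\beta$ correspond to the sets of edges which meet each vertex $j$ at most $\beta_j$ times. These sets form a simplicial complex, whose augmented chain complex is $M_\beta$. A monomial with $h$ edges has $y$-degree $h$ and total degree $|\beta|-h$.

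We need Kozlov's description of the complexes of independent sets of paths and cycles \cite[Propositions 4.6 and 5.2]{K}. For a path with $l$ vertices this complex is contractible if $l\equiv1\pmod 3$, and is otherwise homotopy equivalent to a sphere of dimension $\lfloor(l+1)/3\rfloor-1$. For a cycle with $m$ vertices it is homotopy equivalent to a wedge of $\delta$ spheres of dimension $h_0-1$.

\begin{lem}\label{strings}
The homology of $M_\one$ has dimension $\delta$ and lies in $y$-degree $h_0$. If $\beta\neq\one$ and $M_\beta$ has homology in $y$-degree $h$, then $3h\leq|\beta|$.
\end{lem}
\proof
The first statement is Kozlov's result for cycles. Suppose $\beta\neq\one$. Delete the edges which meet a vertex $j$ with $\beta_j=0$, and cut the cycle at each vertex $j$ with $\beta_j\geq2$, where no condition is imposed. The remaining edges fall into strings, of lengths $l_1,\dots,l_u$ say, and $M_\beta$ is the tensor product of the augmented chain complexes of the independence complexes of paths with $l_1,\dots,l_u$ vertices. Hence $3h\leq\sum_v(l_v+1)$. This sum counts the vertices lying on the strings. A vertex $j$ is counted at most twice, at most once if $\beta_j=1$, and not at all if $\beta_j=0$. So the sum is at most $|\beta|$.
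\endproof

\subsection{Torus invariants.}
We now take invariants under $\sT$, as Quillen did for $GL_n$ \cite{Q}. The spectral sequence $E_r^{\sT}$ converges to $H^\bullet(\sB,k)$.

By Section \ref{Btwo}, a monomial of multidegree $\alpha$ is $\sT$-invariant precisely when there are integers $c_j$ with
\begin{equation}\label{carry}
\alpha_j=2c_j-c_{j-2}\qquad\text{for all }j\in\ZZ/m.
\end{equation}
Then $|\alpha|=\sum_jc_j$. Iterating $2c_j\geq c_{j-2}$ gives $2^mc_j\geq c_j$, so $c_j\geq0$. Moreover $c_j=0$ implies $c_{j-2}=0$. We call an invariant monomial {\bf mixed} if all $c_j$ are positive, and {\bf pure} otherwise. A mixed monomial has $|\alpha|\geq m$. If $m$ is odd, the only pure monomial is $1$. If $m$ is even, the multidegree of a pure monomial vanishes at all even indices or at all odd indices. Such a monomial involves no $y_j$, and only those $x_j$ with $j$ of one parity.

\begin{lem}\label{mixed}
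The mixed part of $E_3^{\sT}$ vanishes in total degrees less than $e$. In total degree $e$ it is equal to $H(M_\one)$.
\end{lem}
\proof
Consider a nonzero mixed class $\xi\prod_jy_j^{2n_j}$ of total degree $i$ and multidegree $\alpha$, where $\xi\in H(M_\beta)$ has $y$-degree $h$. Put $n=\sum_jn_j$ and $s=\sum_j(c_j-1)$. Then
$$|\alpha|=m+s=|\beta|+4n,\qquad i=|\beta|-h+2n.$$
If $\beta=\one$, then $i=e+2n$ by Lemma \ref{strings}. The multidegree $\one$ is mixed, with all $c_j=1$, so this case contributes exactly $H(M_\one)$ in total degrees up to $e$.

Suppose $\beta\neq\one$. By \eqref{carry} we have $2(n_{j-1}+n_j)\leq\alpha_j\leq2c_j-1$, so $n_{j-1}+n_j\leq c_j-1$. Summing over $j$ gives $2n\leq s$. If $s$ were zero we would have $n=0$ and $\beta=\alpha=\one$, so $s\geq1$ and $s-n\geq1$. By Lemma \ref{strings},
$$3i\geq2|\beta|+6n=2m+2(s-n)\geq2m+2>3e.$$
\endproof

For $i>0$ let $\Pi^i$ be the span of the pure monomials of degree $i$. It is zero when $m$ is odd. When $m$ is even its elements have the form $g_0+g_1$, where $g_r$ is an invariant polynomial in the $x_j$ with $j\equiv r \pmod 2$. The inflation of $g_0+g_1$ to $P$ restricts to $g_r$ on $U_r$. We may therefore regard $\Pi^i$ as a subspace of $H^i(\sB,k)$.

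\begin{lem}\label{borel}
We have $H^i(\sB,k)=\Pi^i$ for $0<i<e$, and $\dim H^e(\sB,k)=\dim\Pi^e+\delta$.
\end{lem}
\proof
Pure classes have $y$-degree $0$, so they support no differentials, and we have just seen that no nonzero pure class is hit. By Lemma \ref{mixed}, it remains to show that $H(M_\one)$ survives. It is not hit, because all classes of $E_3^{\sT}$ in total degree $e-1$ are pure. For $r\geq3$ the differential $d_r$ raises the $x$-degree by $r$ and lowers the $y$-degree by $r-1$. It therefore sends $H(M_\one)$ to a bidegree in which all monomials have $|\alpha|=m+2-r<m$. Invariant classes in this bidegree are pure, so $d_r$ vanishes on $H(M_\one)$.
\endproof

\subsection{Stable classes.}
For even $m$, we still have to decide which of these classes extend to $\Gamma_m$.

\begin{lem}\label{stable}
Let $m$ be even and $0<i\leq e$. Then $H^i(\Gamma_m,k)\cong H^i(\sB,k)/\Pi^i$.
\end{lem}
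\proof
The ring $H^\bullet(A_r,k)$ is the polynomial ring on all the $y_j$ and on the $x_j$ with $j\equiv r\pmod 2$. A $\sT$-invariant monomial in this ring which involves some $y_j$ is mixed. Its $y$-degree is
$$\sum_{j\not\equiv r}\alpha_j=\sum_{j\not\equiv r}c_j\geq m/2>h_0.$$

Let $\xi\in H^i(\sB,k)$. By Lemmas \ref{strings} and \ref{mixed}, in total degree $i$ the page $E_\infty^{\sT}$ lies in $y$-degrees at most $h_0$. Restriction to $A_r=U_r\times Z$ respects the Hochschild--Serre filtrations, so $\xi|_{A_r}$ involves only monomials of $y$-degree at most $h_0$. It is therefore an invariant polynomial $g_r$ in the $x_j$ with $j\equiv r\pmod 2$. The class $\xi-g_0-g_1$ vanishes on $A_0$ and on $A_1$. This shows that
$$H^i(\sB,k)=\Pi^i\oplus W^i,$$
where $W^i$ is the space of classes vanishing on both $A_0$ and $A_1$. It also shows that $\xi|_Z=0$.

Restriction from $\Gamma_m$ to $\sB$ is injective, and we claim that its image is $W^i$. Suppose $\xi$ extends to $\Gamma_m$. Since $U_r$ is conjugate to a subgroup of $Z$, we have $g_r=\xi|_{U_r}=0$, so $\xi\in W^i$. Conversely, let $\xi\in W^i$. If $w\neq1$ lies in the Weyl group, the Sylow $2$-subgroup of $\sB\cap w^{-1}\sB w$ is a product of positive root subgroups which omits a simple one. It is contained in $A_0$ or $A_1$, so $\xi$ vanishes on $\sB\cap w^{-1}\sB w$. By the double coset formula, the transfer of $\xi$ to $\Gamma_m$ restricts to $\xi$ on $\sB$.
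\endproof

\section{Computing the first nonzero degree.}\label{computation}

We now assemble the results above.

\emph{Proof of Theorem \ref{main}.}
Suppose $G$ has type $B_2$. For $m=1,2$ we have $e=1$, and $\Gamma_m$ is $\ZZ/5\rtimes\ZZ/4$ or the symmetric group $S_6$. In both cases $H^1(\Gamma_m,k)$ has dimension $1$. For $m\geq3$ and $0<i\leq e$ we have
$$\begin{array}{lll}
H^i(\Gamma_m,k)&\cong H^i(\sB,k)/\Pi^i&\mbox{Section \ref{Btwo} for $m$ odd, Lemma \ref{stable} for $m$ even}\\[3pt]
&\cong\begin{cases}0&\text{if }i<e\\k^\delta&\text{if }i=e\end{cases}&\mbox{Lemma \ref{borel}.}
\end{array}$$

Suppose $G$ has type $G_2$ or $F_4$. By Corollary \ref{vanish}, a closed path of length $m$ avoiding $0$ has degree at least $m$. Hence $H^i(\Gamma_m,k)=0$ for $0<i<m$, by Corollary \ref{closed}.

To find a class in degree $m$, take $\pi=\{0,\omega\}$. The map sending $u\in\Hom_k(L^\sigma,L)$ to the function $x\mapsto\tr(x^{-1}u)$ is a homomorphism of $G$-modules into $\cG_\pi$. Since $L$ is simple and nontrivial, this map is injective and its image contains no nonzero constant. Comparing dimensions by Theorem \ref{filtration}(ii), we find $\cG_\pi=k\oplus\Hom_k(L^\sigma,L)$. Furthermore $H^{m-1}(G,\cG/\cG_\pi)=0$, by Theorem \ref{filtration}(ii), \eqref{section} and Corollary \ref{vanish}. We thus have
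$$\begin{array}{lll}
\Ext^m_G(L^\sigma,L)&\hookrightarrow H^m(G,\cG_\pi)&\mbox{inclusion of a summand}\\
&\hookrightarrow H^m(G,\cG)&\mbox{since $H^{m-1}(G,\cG/\cG_\pi)=0$}\\
&\cong H^m(\Gamma_m,k)&\mbox{Theorem \ref{filtration}(i).}
\end{array}$$
The composite is restriction to $\Gamma_m$ followed by the trace. By Lemma \ref{loop}, it sends $\eta_m$ to a nonzero element of $H^m(\Gamma_m,k)$.

Finally, let $G$ have type $G_2$, and consider a closed path of length $m$ and degree $m$ avoiding $0$. Each of its arrows gives equality in Lemma \ref{potential}, so has degree at most $1$. Hence each has degree exactly $1$, and starts at $\omega$. By Lemma \ref{loop} there is just one such path, and Corollary \ref{closed} gives $\dim H^m(\Gamma_m,k)=1$.
\qed

\end{document}
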